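\documentclass{article}

\usepackage{amsmath, amsfonts, amssymb, amscd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\bigskip\noindent\textit{#1}\par\nopagebreak\medskip\noindent\ignorespaces}

\begin{document}

\title{Orbifold Cyclic Homology by Averaging and Change of Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baranovsky expressed the cyclic homology of equivariant vector bundles,
for a finite group acting on a smooth quasiprojective variety, through
the cyclic homology of the fixed loci. We give an elementary proof of
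his theorem in its full generality. The isomorphism is defined by one
formula on Hochschild chains. Koszul complexes reduce the problem to the
affine case, where it follows from a matrix trace and two changes of
rings for $\Tor$.
\end{abstract}

\section{Introduction}

Let a finite group $G$ act on a smooth quasiprojective variety $X$ over
a field $k$. Write $Vect_G(X)$ for the exact category of equivariant
vector bundles and $X^g$ for the fixed subscheme of $g \in G$. An element
$\gamma \in G$ carries $X^g$ to $X^{\gamma g \gamma^{-1}}$. Keller
\cite{K1} attaches a mixed complex to every $k$-linear exact category,
and with it homology groups $HC_\bullet(-, W)$ with coefficients in a
graded $k[u]$-module $W$. Hochschild, cyclic, negative cyclic and
periodic cyclic homology all arise in this way. Our subject is the main
theorem of \cite{Ba}.

\begin{theorem}[Baranovsky] \label{main}
Suppose that $|G|$ is invertible in $k$. Then for every graded
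$k[u]$-module $W$ there is an isomorphism
$$
HC_\bullet(Vect_G(X), W) \simeq
\Big( \bigoplus_{g \in G} HC_\bullet(Vect(X^g), W) \Big)_G
$$
onto the coinvariants, which commutes with pullback along
$G$-equivariant maps.
\end{theorem}

For $k = \mathbb{C}$ and $W = k[u, u^{-1}]$ the right hand side is the
orbifold cohomology of $X/G$, graded modulo 2.

The theorem grew out of work on crossed product algebras by
Feigin--Tsygan \cite{FT}, Lorenz \cite{Lz}, Getzler--Jones \cite{GJ},
Block--Getzler \cite{BG} and others. The proof in \cite{Ba} uses Keller's
invariance and localization theorems, an equivariant form of
Thomason--Trobaugh localization, a paracyclic Eilenberg--Zilber theorem,
Luna's Fundamental Lemma and \'etale descent. Tabuada and Van den Bergh
\cite{TV} obtained a formula for all additive invariants; they use
noncommutative motives to reduce it to Vistoli's decomposition of
equivariant $K_0$ \cite{V}. Arinkin, C\u{a}ld\u{a}raru and Hablicsek
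\cite{ACH} treated Hochschild homology, in characteristic zero or large,
through the formality of derived intersections. Fu, Porta, Scherotzke
and Sibilla \cite{FPSS} describe the loop spaces of tame derived
Deligne--Mumford stacks, and deduce formulas for their cyclic homology
in characteristic zero.

These papers prove more than Theorem \ref{main}. For the theorem itself,
bar resolutions and textbook commutative algebra are enough, and we use
none of the results just listed. There are three simplifications.

\medskip
(1) We write the map directly on Keller's complex, distributing the
action of $g$ evenly over the entries of a chain. It is then visibly
cyclic, functorial and defined over $k$.

(2) To reduce to affine $X$ we keep the category fixed and localize the
coefficients of its Hochschild complex. The resulting \v{C}ech complex
is a direct limit of acyclic Koszul complexes. This replaces the
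localization theorems.

(3) Near a fixed point we divide by one eigenfunction of $g$ at a time.
Two changes of rings show that this does not alter the twisted
Hochschild homology. We never linearize the action or compute either
side.

\medskip
Several ideas are borrowed. Choa, Kim and Sreedhar \cite{CKS} insert the
action of $g$ into Hochschild chains and modify the result to get a map
of mixed complexes; our formula is a variant of theirs. The limit of
Koszul complexes in (2) is the one from local cohomology \cite{Gr},
cf.\ \cite{BN}, and the descent statement it proves is due to Keller
\cite{K2} for trivial $G$ and to \cite{Ba} in general. Localization of
twisted Hochschild homology at fixed points appears in \cite{BDN}, where
it is combined with completions and Koszul resolutions. A trace
computation similar to our last step appears in Nordstr\"om's work
\cite{No} on equivariant DG categories.

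Section 2 contains the definitions and two standard lemmas, with proofs.
Theorem \ref{main} is proved in Section 3. Section 4 comments on the
formula and on the role of smoothness.

\section{Preliminaries on Hochschild Complexes}

Let $\cB$ be a small DG category over $k$, and write $\cB(E,F)$ for the
complex of morphisms from $E$ to $F$. A \emph{bimodule} $M$ consists of
complexes $M(E,F)$, contravariant in $E$ and covariant in $F$. Its
Hochschild complex $C(\cB; M)$ is the direct sum total complex of
$$
C_m = \bigoplus_{E_0, \ldots, E_m} M(E_1, E_0) \otimes \cB(E_2, E_1)
\otimes \cdots \otimes \cB(E_0, E_m), \qquad m \geq 0,
$$
whose faces compose cyclically adjacent entries. We call the total
differential $b$. This construction commutes with shifts and cones of
bimodules, and the filtration by $m$ shows that $C(\cB;M)$ is acyclic if
all $M(E,F)$ are. An algebra $A$ is a category with one object, and
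$C(A;M)$ computes $\Tor^{A \otimes A^{op}}_\bullet(M, A)$.

For $M = \cB$ we write $C(\cB)$. This is a \emph{cyclic complex}, that
is, a cyclic object in complexes of vector spaces. Any cyclic complex
$C$ has the signed rotation $t$, the norm $N = 1 + t + \cdots + t^m$, the
extra degeneracy $s$, and the differential $b'$ obtained from $b$ by
omitting the last face. They satisfy (\cite{Lo}, Sections 2.1 and 2.5)
$$
b(1-t) = (1-t)b', \qquad b'N = Nb, \qquad (1-t)N = N(1-t) = 0,
\qquad b's + sb' = 1.
$$
With $B = (1-t)sN$ we get a mixed complex, and $HC_\bullet(C,W)$ is the
homology of $(C[[u]] \otimes_{k[u]} W,\ b + uB)$, where $\deg u = -2$.
Our map will not respect degeneracies, so we need the following
well-known fact, cf.\ \cite{K3}.

\begin{lemma} \label{cyclic}
(a) A map of mixed complexes which is a quasiisomorphism for $b$ induces
an isomorphism on $HC_\bullet(-,W)$.

(b) The functor $HC_\bullet(-,W)$ on cyclic complexes extends to families
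of chain maps $C_m \to C'_m$ which commute only with the faces and $t$.
It still takes quasiisomorphisms for $b$ to isomorphisms.
\end{lemma}
\noindent
\textit{Proof.} (a) The cone $D$ is an acyclic complex of vector spaces,
so $b\eta + \eta b = 1$ for some $\eta$. The chain map
$$
(b+uB)\eta + \eta(b+uB) = 1 + u(B\eta + \eta B)
$$
of $D[[u]]$ is both invertible and null-homotopic over $k[u]$. Hence
$D[[u]] \otimes_{k[u]} W$ is acyclic.

(b) The cone $\widetilde{C}$ of $1-t: (C,b') \to (C,b)$ is a mixed
complex with the operators $(c,c') \mapsto (bc + (1-t)c', -b'c')$ and
$(c,c') \mapsto (0, Nc)$. These involve only the faces and $t$. The
inclusion $C \subset \widetilde{C}$ is a quasiisomorphism of complexes,
since $(C,b')$ is contractible. By the identities above, its left inverse
$(c,c') \mapsto c + (1-t)sc'$ is a map of mixed complexes. So by (a) we
may compute $HC_\bullet(C,W)$ from $\widetilde{C}$, and both assertions
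follow. $\square$

\medskip
Now let $\Phi: \cA \to \cB$ be a DG functor. We regard $\cB$-modules as
$\cA$-modules through $\Phi$, and $\otimes^L$ denotes the two-sided bar
complex. Call a right (that is, contravariant) $\cB$-module $Q$
\emph{$\Phi$-induced} if the action map $Q \otimes^L_{\cA} \cB \to Q$ is
a quasiisomorphism. Such modules are closed under shifts, cones, direct
summands and filtered colimits. The bar resolution gives
\begin{equation} \label{yoneda}
\cA(-,E) \otimes^L_{\cA} \cB \simeq \cB(-, \Phi E).
\end{equation}
In particular, if $\Phi$ is fully faithful then every $\cB(-,\Phi E)$ is
$\Phi$-induced. The next lemma is a form of the Morita argument of Dennis
and Waldhausen, cf.\ \cite{BM}.

\begin{lemma} \label{morita}
Let $M$ be a $\cB$-bimodule such that $M(-,F)$ is $\Phi$-induced for
every $F$. Then $C(\cA;M) \to C(\cB;M)$ is a quasiisomorphism.
\end{lemma}
\noindent
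\textit{Proof.} Let $D$ be the cone of
$\cB \otimes^L_{\cA} \cB \to \cB \otimes^L_{\cB} \cB$. The cone of the
map in question is $M \otimes_{\cB^e} D$, where
$\cB^e = \cB \otimes \cB^{op}$. Bar length filters $D$ with quotients
which are sums of free bimodules
$\cB(E,-) \otimes V \otimes \cB(-,E')$, with $V$ a complex of vector
spaces, and this filtration splits when differentials are ignored.
Therefore the augmentation
$$
C(\cB; M \otimes_{\cB} D) \to M \otimes_{\cB^e} D
$$
is a quasiisomorphism: for such a free bimodule it is the bar resolution
of $M(E,E') \otimes V$. Finally, $M \otimes_{\cB} D$ is the cone of
$M \otimes^L_{\cA} \cB \to M \otimes^L_{\cB} \cB \simeq M$, which is
acyclic by assumption. $\square$

\medskip
Let $\cC^b_G(X)$ be the DG category of bounded complexes over
$Vect_G(X)$, and $\cA c^b_G(X)$ its full subcategory of acyclic
complexes. Keller's mixed complex of $Vect_G(X)$ is by definition the
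cone of $C(\cA c^b_G(X)) \to C(\cC^b_G(X))$. This map is injective, so by
Lemma \ref{cyclic}(a) we may replace the cone by the cyclic complex
$$
C_G(X) = C(\cC^b_G(X)) \big/ C(\cA c^b_G(X)).
$$
We drop the subscript for the trivial group. As usual, we work with the
small models of these categories given by ``big vector bundles''
(\cite{W}, IV.10.5), in which pullback is strictly functorial and
preserves $\cO$. Thus $G$ acts on $\bigoplus_g C(X^g)$, with $\gamma$
acting as $(\gamma^{-1})^*$.

\section{Restriction to the Fixed Loci}

From now on $|G|$ is invertible in $k$. Coinvariants are then the image
of the averaging idempotent, so they are exact and commute with
$HC_\bullet(-,W)$. By Lemma \ref{cyclic}, Theorem \ref{main} is a
consequence of the following statement.

\begin{prop} \label{chain}
For smooth quasiprojective $X$ there is a quasiisomorphism
$$
\psi_X: C_G(X) \to \Big( \bigoplus_{g \in G} C(X^g) \Big)_G
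$$
which commutes with the faces, with $t$, and with equivariant pullbacks.
\end{prop}

We define $\psi_X$ in Step 1; after that only the differential $b$ plays
a role. Step 2 reduces to the affine case, which is settled in Steps 3
and 4.

\step{Step 1: The Map.}
Let $g \in G$ have order $n$. It acts on the restriction to $X^g$ of
any equivariant complex by an $\cO$-linear automorphism $\theta$. We have
$\theta^n = 1$, and $\theta$ commutes with the differentials and with the
restrictions of all equivariant morphisms. Put
$$
\tau_g(f_0, \ldots, f_m) = \frac{1}{n^m}
\sum_{\substack{i_0, \ldots, i_m \in \mathbb{Z}/n \\ i_0 + \cdots + i_m = 1}}
\big(\theta^{i_0} f_0|_{X^g}, \ldots, \theta^{i_m} f_m|_{X^g}\big),
\qquad
\psi_X = \frac{1}{|G|} \sum_{g \in G} \tau_g .
$$
The index set is invariant under rotation, so $\tau_g$ commutes with $t$.
A face replaces adjacent entries $\theta^i f$, $\theta^j f'$ by
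$\theta^{i+j} ff'$. Each value of $i+j$ arises $n$ times, which turns
$n^{-m}$ into $n^{-(m-1)}$, so $\tau_g$ commutes with the faces. Bounded
acyclic complexes of bundles are locally contractible and hence stay
acyclic on $X^g$. Thus $\tau_g$ descends to a map $C_G(X) \to C(X^g)$.
Finally, an equivariant map $Y \to X$ sends $Y^g$ to $X^g$ and pulls
$\theta$ back to $\theta$, so $\psi$ commutes with pullbacks.

\step{Step 2: Koszul Complexes and Reduction to the Affine Case.}
Let $P = \cO \otimes k[G]$, with the diagonal action of $G$.

\begin{lemma} \label{affine}
Let $U$ be an affine $G$-scheme and $\cB = \cC^b_G(U)$.

(a) Every acyclic complex in $\cB$ is contractible.

(b) If $\cB(-,P)$ is $\Phi$-induced for a DG functor $\Phi: \cA \to \cB$,
then $C(\cA;\cB) \to C_G(U)$ is a quasiisomorphism. In particular,
$C(\cA) \to C_G(U)$ is a quasiisomorphism for every full subcategory
$\cA$ containing $P$.
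\end{lemma}
\noindent
\textit{Proof.} A surjection of equivariant bundles on $U$ splits, and
averaging makes the splitting equivariant. This gives (a), so
$C(\cB) \to C_G(U)$ is a quasiisomorphism. An equivariant bundle is
generated by finitely many sections, so it is a quotient, and hence a
summand, of some $P^{\oplus r}$. Thus every object of $\cB$ is built from
$P$ by shifts, cones and summands. All the modules $\cB(-,F)$ are
therefore $\Phi$-induced, and Lemma \ref{morita} applies. $\square$

\begin{prop} \label{cech}
Let $X$ be a quasiprojective $G$-scheme. Let $\sigma_1, \ldots, \sigma_r$
be invariant sections of equivariant line bundles $L_1, \ldots, L_r$,
whose nonvanishing loci $U_i$ are affine and cover $X$. For
$I \subset \{1, \ldots, r\}$ put $U_I = \bigcap_{i \in I} U_i$, with
$U_\emptyset = X$. Then the total complex of the alternating \v{C}ech
sequence
$$
C_G(X) \to \bigoplus_{|I| = 1} C_G(U_I) \to \cdots \to
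\bigoplus_{|I| = r} C_G(U_I)
$$
is acyclic.
\end{prop}
\noindent
\textit{Proof.} Put $\cB = \cC^b_G(X)$, $\cN = \cA c^b_G(X)$ and
$\cB_I = \cC^b_G(U_I)$. For a $\cB$-bimodule $M$ let
$\overline{C}(M) = C(\cB;M)/C(\cN;M)$. Consider the bimodules
$$
M_I(E,F) = \cB_I(E|_{U_I}, F|_{U_I}).
$$
The set $U_I$ is the nonvanishing locus of the section
$\sigma_I = \prod_{i \in I} \sigma_i$ of
$L_I = \bigotimes_{i \in I} L_i$. For a quasicoherent sheaf $\mathcal{H}$
one has $\Gamma(U_I, \mathcal{H}) = \varinjlim_p
\Gamma(X, L_I^p \otimes \mathcal{H})$, with transition maps $\sigma_I$
(\cite{H}, Lemma II.5.14). Applying this to sheaves of homomorphisms and
taking invariants, we get
\begin{equation} \label{fractions}
M_I(-,F) = \varinjlim_p \cB(-, L_I^p \otimes F).
\end{equation}

Restriction of chains gives maps $\overline{C}(M_I) \to C_G(U_I)$
compatible with the \v{C}ech differentials. We first show that they are
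quasiisomorphisms. For $I = \emptyset$ the map is the identity. Otherwise
$U_I$ is affine; let $\Phi: \cB \to \cB_I$ be the restriction functor. By
(\ref{yoneda}) and (\ref{fractions}),
$$
M_I(-,F) \otimes^L_{\cB} \cB_I \simeq
\varinjlim_p \cB_I\big(-, (L_I^p \otimes F)|_{U_I}\big).
$$
The action map sends each term of this limit isomorphically onto
$\cB_I(-, F|_{U_I})$, by division by $\sigma_I^p$. So
$\cB_I(-, F|_{U_I})$ is $\Phi$-induced, in particular for $F = P$. By
Lemma \ref{affine}(b), $C(\cB;M_I) \to C_G(U_I)$ is a quasiisomorphism,
and by Lemma \ref{affine}(a), $C(\cN;M_I)$ is acyclic, as required.

It remains to show that $\overline{C}(M)$ is acyclic, where $M$ is the
total complex of $M_\emptyset \to \bigoplus_{|I|=1} M_I \to \cdots$. By
(\ref{fractions}),
$$
M(-,F) = \varinjlim_p \cB(-, K_p \otimes F), \qquad
K_p = \bigotimes_{i=1}^r
\big( \cO \xrightarrow{\ \sigma_i^p\ } L_i^p \big).
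$$
Near any point some $\sigma_i$ is invertible, so $K_p \otimes F$ lies in
$\cN$. Hence $M(-,F)$ is induced for the inclusion $\cN \subset \cB$, and
$\overline{C}(M)$ is acyclic by Lemma \ref{morita}. $\square$

\medskip
Such sections exist. Let $\overline{X}$ be a projective closure of $X$.
Given a $G$-orbit in $X$, choose a homogeneous form $q$ of degree $d > 0$
which vanishes on $\overline{X} \setminus X$ and at no point of the
orbit. Then $\bigotimes_\gamma \gamma^* q$ is an invariant section of
$\bigotimes_\gamma \gamma^* \cO_X(d)$. Its nonvanishing locus contains
the orbit, and is affine as a finite intersection of affine open sets.
Finitely many of these loci cover $X$.

Proposition \ref{cech} applies also to each $X^g$, with the restricted
sections and the trivial group. Thus $\psi$ is a map between two finite
\v{C}ech sequences with acyclic total complexes. If $\psi_{U_I}$ is a
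quasiisomorphism for all $I \neq \emptyset$, then so is $\psi_X$. We may
therefore assume that $X = \mathrm{Spec}\, A$, with $G$ acting on $A$ by
$g(a) = a \circ g^{-1}$.

\step{Step 3: Two Changes of Rings.}
The ideal $J_g$ of $X^g$ is generated by the elements $g(a) - a$. Let
$Ag$ be the $A$-bimodule of symbols $cg$, $c \in A$, with
$a \cdot cg \cdot a' = a\,c\,g(a')\,g$.

\begin{prop} \label{twisted}
If $A$ is smooth, then the map
$$
\rho_g: C(A;Ag) \to C(A/J_g), \qquad
(a_0 g, a_1, \ldots, a_m) \mapsto (a_0, \ldots, a_m) \bmod J_g,
$$
is a quasiisomorphism.
\end{prop}
\noindent
\textit{Proof.} Both complexes commute with extension of $k$, so we may
take $k$ algebraically closed. On homology $\rho_g$ is the natural
$A$-linear map
$$
\Tor_\bullet^{A \otimes A}(Ag, A) \to
\Tor_\bullet^{A/J_g \otimes A/J_g}(A/J_g, A/J_g).
$$
Both sides are killed by $J_g$. For the left side this holds because
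$g(a) \otimes 1 - 1 \otimes a$ kills $Ag$ and $a \otimes 1 - 1 \otimes a$
kills $A$. So it suffices to localize at a maximal ideal
$\fm \supset J_g$. Such an ideal is $g$-stable, and $\Tor$ commutes with
inverting the elements $a \otimes a'$ with $a, a' \notin \fm$. We may
thus replace $A$ by $A_\fm$.

Now $A$ is a regular local ring with residue field $k$, and we use
induction on its dimension. The action of $g$ on $A$ is diagonalizable.
If it is trivial on $\fm/\fm^2$, then it is trivial on all
$\fm^j/\fm^{j+1}$, so the eigenspaces with eigenvalue other than 1 lie in
$\bigcap_j \fm^j = 0$. In this case $g$ acts trivially and $\rho_g$ is
the identity.

Otherwise choose $f \in \fm \setminus \fm^2$ with $g(f) = \zeta f$ and
$\zeta \neq 1$. Then $f \in J_g$, and $\bar{A} = A/fA$ is regular of
smaller dimension. By induction it is enough to show that
$C(A;Ag) \to C(\bar{A};\bar{A}g)$ is a quasiisomorphism. In
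$R = A \otimes A$ put
$$
x = f \otimes 1 - 1 \otimes f, \qquad y = \zeta f \otimes 1 - 1 \otimes f.
$$
Since $\zeta \neq 1$, these elements have the same linear span as
$f \otimes 1$ and $1 \otimes f$, so $R/(x,y) = \bar{A} \otimes \bar{A}$.
The domain $A$ is torsion free, hence flat, over the polynomial ring
$k[f]$. So $R$ is flat over $k[f] \otimes k[f] = k[x,y]$, and $x,y$ is a
regular sequence in $R$. Moreover,
\begin{itemize}
\item $x$ kills $A$, and acts on $Ag$ as the nonzerodivisor $(1-\zeta)f$;
\item $y$ kills $Ag$, and acts on $A$ as the nonzerodivisor $(\zeta-1)f$.
\end{itemize}
If an element $z$ is a nonzerodivisor on a commutative ring $T$ and on a
module $Q$, then a free resolution of $Q$ reduces modulo $z$ to a free
resolution of $Q/zQ$ over $T/z$. Hence the natural map
$\Tor^T_\bullet(Q,Q') \to \Tor^{T/z}_\bullet(Q/zQ, Q')$ is an isomorphism
whenever $zQ' = 0$. Apply this to $x$, and then to $y$ with the two
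arguments exchanged:
$$
\Tor_\bullet^R(Ag, A) \xrightarrow{\ \sim\ }
\Tor_\bullet^{R/x}(\bar{A}g, A) \xrightarrow{\ \sim\ }
\Tor_\bullet^{R/(x,y)}(\bar{A}g, \bar{A}).
$$
The composite is the map induced by $A \to \bar{A}$. $\square$

\medskip
The same induction shows that $X^g$ is smooth, so it agrees with the
reduced fixed locus.

\step{Step 4: A Trace Computation.}
Let $e_\gamma$, $\gamma \in G$, be the standard basis of $P$, so that
$h \in G$ sends $c\,e_\gamma$ to $h(c)\,e_{h\gamma}$. An equivariant
endomorphism of $P$ is determined by its value on $e_1$, which is
arbitrary. It follows that these endomorphisms form the crossed product
$S = A \rtimes G = \bigoplus_g Ag$, where $a \in A$ and $g \in G$ are the
$A$-linear maps
$$
a: e_\gamma \mapsto \gamma(a)\, e_\gamma, \qquad
g: e_\gamma \mapsto e_{\gamma g^{-1}}.
$$

For an $S$-bimodule $M$ the group $G$ acts on $C(A;M)$ by conjugation. We
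recall why $C(A;M)^G \to C(S;M)$ is a quasiisomorphism, cf.\ \cite{Lz}.
Both complexes are exact functors of $M$. Both have no higher homology
when $M$ is free, since $M$ is then also free as an $A$-bimodule. On
$H_0$ the map is the isomorphism
$$
(M/[A,M])^G \to (M/[A,M])_G = M/[S,M].
$$
The claim follows by dimension shifting.

Take $M = S$. The maps $\rho_g$ of Step 3 add up to an equivariant
quasiisomorphism $\rho: C(A;S) \to \bigoplus_g C(A/J_g)$. Consider the
square
$$
\begin{CD}
C(A;S)^G @>>> C_G(X) \\
@V{\rho}VV @VV{\psi_X}V \\
\big( \bigoplus_h C(A/J_h) \big)_G @>>> \big( \bigoplus_h C(X^h) \big)_G
\end{CD}
$$
in which the top arrow passes through $C(S)$, and the bottom arrow views
$A/J_h$ as the endomorphism algebra of $\cO_{X^h}$. By Lemma
\ref{affine}(b) and the preceding remarks, the three arrows other than
$\psi_X$ are quasiisomorphisms. It remains to check that the square
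commutes on homology.

Let $\cF_h \subset \cC^b(X^h)$ be the full subcategory with objects $\cO$
and $P|_{X^h}$. Its morphisms are matrices over $A/J_h$. The generalized
trace (cf.\ \cite{Lo}, Section 1.2)
$$
\tr(\alpha_0, \ldots, \alpha_m) = \sum_{j_0, \ldots, j_m}
\big( (\alpha_0)_{j_0 j_1}, (\alpha_1)_{j_1 j_2}, \ldots,
(\alpha_m)_{j_m j_0} \big)
$$
commutes with the faces, by the rule for multiplying matrices, and is
left inverse to the inclusion $C(A/J_h) \subset C(\cF_h)$. This inclusion
is a quasiisomorphism, because both complexes map quasiisomorphically to
$C(X^h)$ by Lemma \ref{affine}(b). So every cycle in $C(\cF_h)$ is
homologous to its trace.

Now $\tau_h(a_0 g, a_1, \ldots, a_m)$ is an average of chains
$$
(\theta^{i_0} a_0 g,\ \theta^{i_1} a_1,\ \ldots,\ \theta^{i_m} a_m),
\qquad i_0 + \cdots + i_m = 1,
$$
where $\theta e_\gamma = e_{h\gamma}$. Each entry sends basis vectors to
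multiples of basis vectors. Applied from right to left, the entries lead
from $e_\gamma$ to $e_{h \gamma g^{-1}}$. Since $h$ acts trivially on
$A/J_h$, the successive coefficients are
$\gamma(a_m), \ldots, \gamma(a_1), \gamma g^{-1}(a_0)$. This path
contributes to the trace exactly when $h = \gamma g \gamma^{-1}$, and then
$\gamma g^{-1}(a_0) = h^{-1}\gamma(a_0) = \gamma(a_0)$ in $A/J_h$. The
outcome does not depend on the exponents, so
$$
\tr \tau_h(a_0 g, a_1, \ldots, a_m) =
\sum_{\gamma:\ \gamma g \gamma^{-1} = h}
\big(\gamma(a_0), \ldots, \gamma(a_m)\big) \bmod J_h .
$$
Summing over $h$ we obtain, for every $c \in C(A;S)$,
$$
\frac{1}{|G|} \sum_{h \in G} \tr \tau_h(c) =
\frac{1}{|G|} \sum_{\gamma \in G} \gamma \cdot \rho(c).
$$
The right hand side equals $\rho(c)$ in the coinvariants. Hence the
square commutes on homology and $\psi_X$ is a quasiisomorphism. This
proves Proposition \ref{chain}, and with it Theorem \ref{main}. $\square$

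\section{Final Remarks}

Suppose that $k$ contains the $n$-th roots of unity, and let $\pi_\zeta$
be the projection onto the $\zeta$-eigenbundle of $\theta$. Orthogonality
of characters turns the formula of Step 1 into
$$
\tau_g(f_0, \ldots, f_m) = \sum_{\zeta^n = 1} \zeta \cdot
\big(\pi_\zeta f_0|_{X^g}, \ldots, \pi_\zeta f_m|_{X^g}\big).
$$
Thus $\tau_g$ weights each eigenbundle by its eigenvalue, as the orbifold
Chern character does. The averaged form has the advantage of needing no
roots of unity.

Smoothness was used only in Proposition \ref{twisted}, and there it is
enough that $J_g$ be locally generated by a regular sequence. Indeed,
after the same reductions $J_g$ is generated by eigenvectors with
eigenvalues other than 1. A minimal generating set chosen among them is
again a regular sequence, and we divide by its members $f$ one at a time.
The local ring is still torsion free over $k[f]$, since a nonzero
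polynomial in $f$ is a power of $f$ times a unit. So Theorem \ref{main}
holds for every quasiprojective $G$-scheme in which all the fixed
subschemes $X^g$ are regularly embedded. For general singular $X$ one is
led to derived fixed loci, see \cite{FPSS}.

\end{document}
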